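\documentclass[10pt,preprint]{aastex}
\usepackage{amsmath}
\shorttitle{Tau Air-Shower Rates to All Orders}

\begin{document}

\title{Tau Air Showers from Earth to All Orders in Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the effective mass of the Earth for upward and horizontal $\tau$
air-showers by solving the coupled $\nu_\tau$--$\tau$ transport equations
analytically. Existing formulae allow one charged-current conversion and a
deterministic $\tau$ energy loss. Our solution contains any number of
neutral-current scatterings and $\nu_\tau\to\tau\to\nu_\tau$ cycles, stochastic
losses, $\tau$ decay and $\tau$ weak interactions. Its main assumption is that
the distributions of fractional energy transfer do not depend on energy. For
power-law inputs the effective mass reduces to two explicit series that converge
at every energy. We also prove, without that assumption, that in a uniform
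medium the depth-integrated $\tau$ flux is independent of the neutrino mean free
path, and that the rate from an opaque sphere is exactly linear in it. For a
layered Earth and any detector acceptance we obtain upper and lower bounds,
about one per cent apart at $10^{19}$ eV, and a ceiling valid for any size of
the cross section. In a benchmark model with an $E^{-2}$ flux, three earlier
analytical prescriptions differ from the exact high-energy rate by $+60\%$,
$+11\%$ and $-45\%$. Regeneration doubles the rate at $10^{17}$ eV. For the EUSO
configuration of Fargion et al.\ we find effective masses of about $490$ km$^3$
water equivalent over the ocean and $230$ km$^3$ over land at $10^{19}$ eV.
\end{abstract}

\section{Introduction: emerging $\tau$'s beyond a single interaction}

A $\nu_\tau$ that grazes the Earth may produce a $\tau$ which leaves the ground
and starts an air-shower (Fargion 2002; Feng et al.\ 2002; Bertou et al.\ 2002).
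Fargion et al.\ (2004, hereafter F04) condensed this process into a compact
formula for an effective volume and mass: a $\tau$ range multiplied by an
angular integral of the neutrino survival probability. They used a fixed
inelasticity, imitated neutral-current (NC) scattering by keeping only the
charged-current (CC) cross section in the opacity, and left out the neutrinos
regenerated by $\tau$ decay (Halzen \& Saltzberg 1998).

Later analytical work improved the energy loss and the detector geometry (Zas
2005; Palomares-Ruiz, Irimia, \& Weiler 2006; Fiorillo, Miele, \& Pisanti 2020),
and semi-analytical estimates remain in use (Chattopadhyay, Arg\"uelles, \&
Brdar 2026). These formulae still follow a single CC conversion. Regeneration
has been treated by numerical iteration (Naumov \& Perrone 1999; Reya \&
R\"odiger 2005) and by Monte-Carlo codes, which are the present standard
(Alvarez-Mu\~niz et al.\ 2018; Safa et al.\ 2020; Garg et al.\ 2023). Blanch
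Bigas et al.\ (2008) wrote down the full coupled system and regarded it as
having no analytical solution. For muons, stochastic losses have recently been
treated analytically, in a drift--diffusion expansion (Palmisano et al.\ 2026)
and then with the complete scale-invariant loss spectrum (Meighen-Berger 2026).
The $\tau$ problem is harder, because decay introduces an energy scale and feeds
the neutrino flux again.

We show that the coupled system can be solved with all its processes retained,
provided the distributions of fractional energy transfer are independent of
energy. The starting point is that the rate from an opaque uniform sphere is the
first moment, in depth, of the $\tau$ flux. In the equations for the depth
moments the neutrino can be eliminated exactly, whatever the energy dependence
of its cross section. One equation remains, and it has a factorially convergent
solution. The higher moments then give the angular distribution.

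The tools are classical. Power-law solutions and depth moments come from
electromagnetic cascade theory (Landau \& Rumer 1938; Rossi \& Greisen 1941),
and the reconstruction of a depth profile from its moments is due to Spencer \&
Fano (1951). Integral transforms of the neutrino cascade equations are discussed
by Hettlage (2005). Our description of stochastic losses is the one that
Meighen-Berger (2026) uses for muons. To our knowledge the solution of the
coupled problem, Eqs.~(\ref{solT})--(\ref{B}), and its consequences,
Eqs.~(\ref{linear})--(\ref{ceiling}), are new.

In \S 2 we define the fluxes, the rate and the effective mass. In \S 3 we solve
the transport equations and apply the solution to a uniform and then to a
layered Earth. Section 4 gives numerical values and event rates, and \S 5 our
conclusions. Convergence proofs and checks against simple limits are collected
in the Appendix.

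\section{Neutrino Fluxes and Air-Shower Telescopes}

All fluxes are per unit $\ln E$. We write $F(E)$ for the isotropic incoming
$\nu_\tau$ flux, so that $dN_\nu/dE\propto E^{-1-s}$ means $F\propto E^{-s}$.
Let $N(E,X)$ and $T(E,X)$ be the $\nu_\tau$ and $\tau$ fluxes after a column
depth $X$. A chord that emerges at an angle $\theta$ above the horizon has
column depth $X(\mu)$, where $\mu=\sin\theta$.

The atmosphere and the telescope enter through the probability $P(E,\mu)\le1$
that an emerging $\tau$ gives an observed shower. The rate per unit ground area
and unit $\ln E$ is
\begin{equation}
{\cal R}(E)=2\pi\int_0^1 d\mu\,\mu\,P(E,\mu)\,T(E,X(\mu))
\equiv 2\pi F(E)\,\frac{M(E)}{\Lambda_{CC}(E)} .
\label{rate}
\end{equation}
Here $E$ is the energy of the emerging $\tau$ and
$\Lambda_{CC}=1/(N_A\sigma_{CC})$. The second equality defines the effective
mass $M$ per unit area. Dividing it by the surface density $\rho_s$ gives the
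effective volume.

\section{UHE $\tau$ Emergence with Regeneration}

\subsection{Interactions, energy losses and decay}

Let $a(dy)$ be the probability that a given reaction occurs and leaves the
outgoing lepton with a fraction $1-y$ of the energy. We use the same letter for
the corresponding operator on spectra and for its moments:
\begin{equation}
(af)(E)=\int a(dy)\,f\!\left(\frac{E}{1-y}\right),\qquad
a(\sigma)=\int a(dy)\,(1-y)^\sigma .
\end{equation}
Thus $aE^{-\sigma}=a(\sigma)E^{-\sigma}$. The processes are the following.

\begin{enumerate}
\item A neutrino has mean free path $\Lambda(E)=1/(N_A\sigma_{tot})$. Its NC and
CC kernels are $n$ and $c$, with $n(0)+c(0)=1$ and $c(0)>0$.

\item A $\tau$ loses energy at the mean rate $\beta(E)E$. A share $b>0$ of this
loss is continuous, and the rest occurs in collisions at the rate
$\beta(E)\Pi(dy)$. The loss operator and its moments are
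\begin{equation}
\begin{split}
(\Phi f)(E)&=-bE\,\partial_Ef+\int\Pi(dy)
\left[f(E)-f\!\left(\frac{E}{1-y}\right)\right],\\
\Phi(\sigma)&=b\sigma+\int\Pi(dy)\,[1-(1-y)^\sigma],
\end{split}
\end{equation}
with $\Phi(1)=1$. Purely continuous loss is the case $\Phi(\sigma)=\sigma$. On
spectra bounded by a falling power law, $\Phi$ has an inverse $V$. It is a
positive kernel with $V(\sigma)=1/\Phi(\sigma)$, namely the potential measure of
the accumulated logarithmic loss (Bertoin 1996, Ch.~III).

\item A $\tau$ decays at the rate $z\beta$ per unit column depth, where
\begin{equation}
z(E)=\frac{1}{\rho_s\,\beta(E)\,R_\tau(E)},\qquad
R_\tau=49\ {\rm km}\,\frac{E}{10^{18}\,{\rm eV}} .
\end{equation}
The outgoing $\nu_\tau$ has kernel $d$, with $d(0)=1$.

\item A $\tau$ interacts weakly at the rate $\zeta(E)\beta$. The kernels are
$n'$ for $\tau\to\tau$ and $c'$ for $\tau\to\nu_\tau$, with $n'(0)+c'(0)=1$. At
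$10^{19}$ eV, $\zeta$ is about $0.02$.
\end{enumerate}

Put $U=N/\Lambda$ and $J=\beta T$. The transport equations are
\begin{equation}
\partial_XN=-(1-n)U+{\cal G}J,\qquad
\partial_XT=cU-\Phi J-{\cal W}J,
\label{transport}
\end{equation}
with $N(E,0)=F(E)$ and $T(E,0)=0$. The gain and removal terms are
\begin{equation}
{\cal G}J=\kappa_2\,d[zJ]+c'[\zeta J],\qquad
{\cal W}J=\kappa_1\,zJ+(1-n')[\zeta J].
\label{GW}
\end{equation}
In a uniform medium $\kappa_1=\kappa_2=1$. Values between 0 and 1 will be needed
only in \S 3.5.

Fix the lowest energy of interest, $E_*$. Above it we assume that:
\begin{itemize}
\item[(i)] $n,c,d,n',c',\Pi$ and $b$ do not depend on energy;
\item[(ii)] $F/\Lambda\le C\,(E/E_*)^{-q}$ for some $C$ and some $q>0$;
\item[(iii)] $\Lambda\le\Lambda_*$, $\beta$ is non-decreasing, and
$\zeta\le\zeta_*<\Phi(q)/2$.
\end{itemize}
Otherwise $F$, $\Lambda$, $\beta$ and $\zeta$ are arbitrary functions of energy.
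Condition (ii) holds for an $E^{-2}$ spectrum with the standard cross section,
and for any bounded spectrum with a cut-off.

\subsection{The depth moments to all orders}

Let the medium extend to infinite depth, and define
\begin{equation}
T_j(E)=\int_0^\infty\frac{X^j}{j!}\,T\,dX,\qquad
N_j(E)=\int_0^\infty\frac{X^j}{j!}\,N\,dX .
\end{equation}
The Appendix shows that both fluxes fall exponentially with $X$, so these
integrals exist. Multiply Eq.~(\ref{transport}) by $X^j/j!$ and integrate by
parts. With $N_{-1}\equiv F$ and $T_{-1}\equiv0$ this gives, for $j\ge0$,
\begin{equation}
(1-n)U_j=N_{j-1}+{\cal G}J_j,\qquad
(\Phi+{\cal W})J_j=cU_j+T_{j-1},
\label{moments}
\end{equation}
where $U_j=N_j/\Lambda$ and $J_j=\beta T_j$. In these variables $\Lambda$ has
disappeared from the operators that must be inverted.

We solve the first equation for $U_j$ and insert the result in the second:
\begin{equation}
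(\Phi+{\cal Q})J_j=hN_{j-1}+T_{j-1},\qquad
h=\frac{c}{1-n},\qquad {\cal Q}={\cal W}-h\,{\cal G}.
\label{single}
\end{equation}
The kernel $h=c+cn+cn^2+\dots$ describes a CC conversion preceded by any number
of NC scatterings. The kernel $r\equiv hd$ describes a whole cycle from one
$\tau$ decay to the birth of the next $\tau$. Applying $V$ and iterating, we
obtain our main result:
\begin{align}
T_j&=\frac1\beta\sum_{k=0}^\infty(-V{\cal Q})^k\,V\,
\left[hN_{j-1}+T_{j-1}\right],\label{solT}\\
N_j&=\Lambda\,(1-n)^{-1}\left[N_{j-1}+{\cal G}(\beta T_j)\right].\label{solN}
\end{align}
Under (i)--(iii) the series converges absolutely, for every value of $z$, to the
physical moment. The proof and a bound on the remainder are in the Appendix.

\subsection{Effective Mass of a uniform Earth}

In a uniform sphere $X=D\mu$, with $D=2R_\oplus\rho_s$. For $P=1$,
Eq.~(\ref{rate}) becomes
\begin{equation}
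{\cal R}=\frac{2\pi}{D^2}\left[T_1-\int_D^\infty X\,T\,dX\right].
\label{uniform}
\end{equation}
The last integral is exponentially small when the sphere is opaque. For the
inputs of \S 4 it is below $10^{-6}\,T_1$ at $E\ge10^{18}$ eV. We call
$2\pi T_1/D^2$ the opaque limit. It is an upper bound at every energy.

The solution becomes algebraic for power laws. Take $F\propto E^{-s}$,
$\Lambda\propto E^{-\alpha}$ and $\beta\propto E^\gamma$, with $s>\alpha\ge0$
and $\gamma\ge0$, and set $\zeta=0$. Then $z\propto E^{-\delta}$ with
$\delta=1+\gamma$, and ${\cal Q}J=(1-r)[zJ]$. Each factor $V{\cal Q}$ therefore
raises the spectral index by $\delta$. Acting on $E^{-\sigma}$, the series in
Eq.~(\ref{solT}) gives $E^{-\sigma}S(\sigma,z)$, where
\begin{equation}
S(\sigma,z)=\sum_{k=0}^\infty S_k(\sigma)z^k,\qquad
S_k(\sigma)=\frac{(-1)^k}{\Phi(\sigma)}\prod_{l=1}^k
\frac{1-r(\sigma+l\delta)}{\Phi(\sigma+l\delta)} .
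\label{S}
\end{equation}
Writing $s_k=s+k\delta$, the zeroth moments are
\begin{equation}
T_0=\frac F\beta\,h(s)S(s,z),\qquad
N_0=F\Lambda\left[\frac1{1-n(s)}
+h(s)\sum_{k\ge1}\frac{d(s_k)S_{k-1}(s)}{1-n(s_k)}\,z^k\right].
\label{zero}
\end{equation}
Both are sums of power laws, with indices $s_k+\gamma$ and $s_k+\alpha$
respectively. A second use of Eq.~(\ref{solT}) gives $T_1$, and with it the
effective mass in the opaque limit:
\begin{equation}
\boxed{\;M(E)=\frac{\Lambda_{CC}}{\beta\,(2R_\oplus\rho_s)^2}
\left[\Lambda\,A(z)+\frac{B(z)}{\beta}\right]\;}
\label{mass}
\end{equation}
where
\begin{align}
A(z)&=\frac{h(s+\alpha)}{1-n(s)}\,S(s+\alpha,z)
+h(s)\sum_{k\ge1}z^k\,\frac{d(s_k)S_{k-1}(s)}{1-n(s_k)}\,
h(s_k+\alpha)\,S(s_k+\alpha,z),\label{A}\\
B(z)&=h(s)\sum_{k\ge0}z^kS_k(s)\,S(s_k+\gamma,z).\label{B}
\end{align}
All quantities are evaluated at the energy of the emerging $\tau$, so no
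effective relation between $E_\nu$ and $E_\tau$ is needed. The term $A$ measures
the part of the chord travelled as a neutrino, and $B$ the part travelled as a
$\tau$.

When decay is negligible ($z=0$), induction on $j$ in Eq.~(\ref{moments}) gives
every moment as a finite sum:
\begin{equation}
T_j=\frac F\beta\sum_{i=0}^j
\frac{\Lambda^i\,\beta^{\,i-j}\,c(s+i\alpha)}
{\prod_{l=0}^i[1-n(s+l\alpha)]\;\prod_{l=0}^{j-i}\Phi(s+i\alpha+l\gamma)} .
\label{allj}
\end{equation}

\subsection{The role of the neutrino cross section}

Kusenko \& Weiler (2002) found that, for a single interaction, the
Earth-skimming rate varies inversely with the cross section. Regeneration is
often left out when this dependence is used to measure the cross section (e.g.\
Esteban, Prohira, \& Beacom 2022). We now give the exact statement. It does not
require assumption (i).

Change $\Lambda(E)$ arbitrarily, keeping fixed the branching ratios, the
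energy-transfer distributions and the properties of the $\tau$. Follow one
lepton through an infinite uniform medium. The sequence of its reactions, its
energies and the lengths of its $\tau$ flights have a joint distribution in
which $\Lambda$ does not appear. Given this history, the $i$th neutrino flight
has length $\Lambda(E_i)\xi_i$, where the $\xi_i$ are independent exponential
variables of unit mean.

Let $u$ be the column depth covered so far as a $\tau$. The lepton is then at
depth $X(u)=u+\sum_i\Lambda(E_i)\xi_i$, summed over the earlier neutrino
flights, and $dX=du$ during a $\tau$ flight. For any energy bin $I$,
\begin{equation}
\int_I T_j\,d\ln E=\int F(E_0)\,d\ln E_0
\left\langle\int du\;{\bf 1}[E_\tau(u)\in I]\;\frac{X(u)^j}{j!}\right\rangle .
\end{equation}
Taking $j=0$ and $j=1$, and averaging over the $\xi_i$, we find
\begin{equation}
T_0\ \hbox{is independent of }\Lambda,\qquad
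T_1(E)=T_1^{(\tau)}(E)+\int_E^\infty K(E,E')\,\Lambda(E')\,d\ln E' ,
\label{linear}
\end{equation}
where $T_1^{(\tau)}\ge0$ and $K\ge0$ are also independent of $\Lambda$.

Three consequences hold in the opaque limit, to all orders in regeneration.
First, $\int T\,d\mu=T_0/D$, so that counting the emerging $\tau$'s with weight
$1/\sin\theta$ measures the neutrino flux without knowledge of $\Lambda(E)$.
Second, raising the cross section in any energy window can never raise the total
rate of emerging $\tau$'s at any energy. Third, a relative error of at most
$\epsilon$ on $\Lambda(E)$ gives a relative error of at most $\epsilon$ on that
rate, however many times the neutrino interacts.

\subsection{Final effective mass for a layered Earth and any detector}

Now let the density increase inward, from $\rho_s$ to at most $\rho_s/\kappa$.
Like Alvarez-Mu\~niz et al.\ (2018), we use the same cross sections and energy
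losses per gram in all layers. The density then enters Eq.~(\ref{transport})
only through decay: both $\kappa_1$ and $\kappa_2$ are replaced by
$\rho_s/\rho(X)$, which lies between $\kappa$ and 1.

The flux is a sum over histories with non-negative weights. It cannot decrease
when a gain term is raised or a removal rate is lowered. Hence
\begin{equation}
T^-(E,X(\mu))\le T\le T^+(E,X(\mu)),
\label{bracket}
\end{equation}
where $T^-$ solves Eq.~(\ref{transport}) with $(\kappa_1,\kappa_2)=(1,\kappa)$
and $T^+$ solves it with $(\kappa,1)$. The moments of both are given by
Eqs.~(\ref{solT})--(\ref{solN}). For $T^+$ this needs the condition $\varphi>0$
of Eq.~(\ref{phi}), which is automatic if $\kappa\ge r(q+1)$. In the power-law
formulae one replaces $1-r$ by $\kappa_1-\kappa_2r$ and the explicit factor $d$
by $\kappa_2d$. The two bounds coincide for a uniform Earth, and also for
$z\to0$.

The moments determine the angular distribution. Choose a column depth
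$a>1/(2p)$, where $p$ is the attenuation rate given in Eq.~(\ref{p}). An
expansion in the Laguerre polynomials $L_m^{(1)}$ yields
${\cal R}^-\le{\cal R}\le{\cal R}^+$, with
\begin{equation}
\begin{split}
{\cal R}^\pm&=2\pi\sum_{m=0}^\infty t_m^\pm\,w_m,\qquad
t_m^\pm=\sum_{j=0}^m(-1)^j\binom mj\frac{T^\pm_{j+1}}{a^{j+2}},\\
w_m&=\int_0^1d\mu\,\mu\,P(E,\mu)\,e^{-X(\mu)/a}\,L_m^{(1)}(X(\mu)/a).
\end{split}
\label{laguerre}
\end{equation}
Convergence is proved in the Appendix. The $t_m$ carry the particle physics,
while the $w_m$ carry the chord geometry, the atmosphere and the detector. The
term $m=0$ contains an opacity integral of the same form as that of F04, so
their formula has the structure of the first term of an exact expansion.

Finally, let $\rho_{in}(\mu)$ be the highest density on the chord. Then
$dX/d\mu\ge2R_\oplus\rho_{in}$ (see the Appendix), and Eq.~(\ref{rate}) gives
\begin{equation}
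{\cal R}(E)\le\frac{\pi\,T_0^+(E)}{R_\oplus}\,
\sup_\mu\frac{\mu}{\rho_{in}(\mu)} .
\label{ceiling}
\end{equation}
By Eq.~(\ref{solT}), $T_0^+$ does not contain $\Lambda$. This ceiling therefore
holds whatever the size and energy dependence of the neutrino cross section. For
the shell model of F04 the supremum is $0.166$ cm$^3$ g$^{-1}$, reached on the
chord tangent to the core.

\section{Event Rate for GZK neutrinos with EUSO and Auger}

The numbers in this section are evaluations of the formulae above for one
benchmark model. No simulation is involved. We take $s=1$, $\zeta=0$ and the
following inputs.

\begin{itemize}
\item The cross sections are
$(\sigma_{CC},\sigma_{NC})=(5.53,\,2.31)\cdot10^{-36}(E/{\rm GeV})^{0.363}$
cm$^2$ (Gandhi et al.\ 1998). At $10^{19}$ eV this gives $\Lambda=497$ and
$\Lambda_{CC}=704$ km water equivalent.

\item For both currents $d\sigma/dy\propto y^{\alpha-1}[1+(1-y)^2]$. This is the
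shape implied by power-law small-$x$ parton densities (cf.\ Castro Pena,
Parente, \& Zas 2001), and it has $\langle y\rangle=0.21$.

\item The mean loss is $\beta=10^{-6}(E/10^{19}\,{\rm eV})^{0.2}$ cm$^2$
g$^{-1}$, the rock value of Palomares-Ruiz et al.\ (2006). For the fluctuations
we make the illustrative choice $b=0.2$, $\Pi(dy)=1.6\,(1-y)\,dy/y$. Then
$\Phi(\sigma)=0.2\sigma+1.6[\psi(\sigma+2)-\psi(2)]$, where $\psi$ is the
digamma function.

\item All decays are given the $\nu_\tau$ spectrum of the polarized leptonic
channel (cf.\ Reno, Krizmanic, \& Venters 2019), which is $\frac43(1-v^3)$ with
$v=E_\nu/E_\tau$. Thus $d(\sigma)=4/[(\sigma+1)(\sigma+4)]$.
\end{itemize}

Equations (\ref{A}) and (\ref{B}) then read
\begin{equation}
\begin{split}
A(z)&=0.6918-0.2483z+0.0760z^2-0.0204z^3+0.0049z^4-\dots,\\
B(z)&=0.630-0.457z+0.210z^2-0.075z^3+0.022z^4-\dots
\end{split}
\label{numbers}
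\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$E$ (eV) & $z$ & $A$ & $A$ ($d=0$) & $A$ ($d=n=0$) & $B$ & $M$\\
\hline
$10^{17}$       & 1.93   & 0.396 & 0.330 & 0.197 & 0.20 & $8.7\cdot10^{-2}$\\
$3\cdot10^{17}$ & 0.518  & 0.581 & 0.548 & 0.327 & 0.44 & $4.6\cdot10^{-2}$\\
$10^{18}$       & 0.122  & 0.663 & 0.653 & 0.389 & 0.58 & $1.73\cdot10^{-2}$\\
$10^{19}$       & 0.0077 & 0.690 & 0.689 & 0.411 & 0.63 & $2.15\cdot10^{-3}$\\
\hline
\end{tabular}
\end{center}
\caption{The opaque limit for uniform rock ($\rho_s=2.65$ g cm$^{-3}$, $P=1$).
$M$ is in km$^3$ water equivalent per km$^2$. Setting $d=0$ discards the
neutrinos from $\tau$ decay, and $n=0$ discards those scattered by neutral
currents.}
\label{tab1}
\end{table}

Table \ref{tab1} separates the two kinds of regeneration. NC scattering
multiplies $A$ by $1/\{[1-n(s)][1-n(s+\alpha)]\}=1.68$. Decay adds a further
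$1.5\%$ at $10^{18}$ eV and $20\%$ at $10^{17}$ eV. At $3\cdot10^{17}$ eV,
discarding the decay neutrinos loses $6\%$ of the rate and discarding both kinds
loses $44\%$. Blanch Bigas et al.\ (2008) quote a loss of $30\%$ at this energy,
which is larger than our value for decay alone. Their inputs and angular range
differ from ours, and we have not made a like-for-like comparison.

The exact solution also measures the error of the earlier prescriptions. For an
opaque uniform sphere with $z\to0$ and $\beta\Lambda\gg1$, each of them amounts
to a value of $A$, to be compared with $A(0)=0.692$:
\begin{itemize}
\item A single range $1/\beta$ with CC opacity and $E_\nu=1.2E$, as in F04,
gives $1.2^{-(s+\alpha)}/c(0)=1.106$. This is $60\%$ too high.
\item Continuous loss with CC opacity and $y=0.2$, as in Palomares-Ruiz et al.\
(2006), gives $0.8^{s+\alpha}/[(s+\alpha)c(0)]=0.767$. This is $11\%$ too high.
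\item The same with the total opacity, the deliberately conservative choice of
Fiorillo et al.\ (2020), gives $0.8^{s+\alpha}c(0)/(s+\alpha)=0.382$. This is
$45\%$ too low.
\end{itemize}

We turn to the layered Earth at $E=10^{19}$ eV, using the shells of F04 with an
outer 3 km of rock (land) or of water (ocean). For general $\kappa_1,\kappa_2$
the linear term of $A$ is $(0.084\kappa_2-0.332\kappa_1)z$. To first order the
bounds on $T_1$ thus differ by the fraction $0.60(1-\kappa)z$. Even with the
core density in $\kappa$, this is $0.4\%$ for land and $1.1\%$ for the ocean,
where $z=0.020$. We therefore set $z=0$ and use Eq.~(\ref{allj}). We choose
$a=\Lambda$, which is allowed because $p\Lambda=0.75$. The terms are listed in
Table \ref{tab2}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$m$ & 0 & 1 & 2 & 3 & 4\\
\hline
$t_m\,\beta\Lambda/F$ & 0.704 & $-0.002$ & 0.026   & 0.008 & 0.004\\
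$10^4w_m$, land       & 2.06  & 0.18     & $-0.07$ & 0.01  & 0.07\\
$10^4w_m$, ocean      & 4.13  & 3.53     & 3.80    & 3.86  & 3.5\\
\hline
partial sum, land     & 1.45  & 1.45     & 1.45    & 1.45  & 1.45\\
partial sum, ocean    & 2.91  & 2.90     & 3.00    & 3.03  & 3.05\\
\hline
\end{tabular}
\end{center}
\caption{Terms of Eq.~(\ref{laguerre}) at $10^{19}$ eV for $P=1$. The partial
sums give ${\cal R}/2\pi$ in units of $10^{-4}F/(\beta\Lambda)$, with
$1/(\beta\Lambda)=0.0201$.}
\label{tab2}
\end{table}

We find ${\cal R}/(2\pi F)\simeq2.9\cdot10^{-6}$ for land and $6.1\cdot10^{-6}$
for the ocean. The size of the last terms suggests a truncation error near one
per cent; this is an estimate and not a bound. For land, the inequality
${\cal R}\le2\pi T_1^+/D^2$, which follows from Eq.~(\ref{geom}), gives the
strict limit $3.1\cdot10^{-6}$. The ceiling of Eq.~(\ref{ceiling}) is
$9.6\cdot10^{-5}$, so no change of $\Lambda(E)$ can raise the ocean rate by more
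than a factor of about 16.

For the event numbers we keep the conventions of F04. The flux is
$F=5\cdot10^{-18}$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$ and the exposure is three years.
EUSO covers $1.6\cdot10^5$ km$^2$ with a $10\%$ duty cycle, and Auger covers
$3000$ km$^2$. The atmospheric factor is $P=1-e^{-600\,{\rm km}/R_\tau}=0.706$.
It assigns the longest path in air to every angle and contains no trigger
efficiency, so the numbers in Table \ref{tab3} are optimistic for a real
instrument.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & ocean & land & ocean (F04) & land (F04)\\
\hline
EUSO mass (km$^3$ w.e.) & 490 & 230  & 780 & 1600\\
EUSO events             & 2.1 & 1.0  & 3.0 & 6.0\\
Auger events            & --  & 0.18 & --  & 1.13\\
\hline
\end{tabular}
\end{center}
\caption{Effective masses, and events per unit $\ln E$ in three years, at
$E=10^{19}$ eV.}
\label{tab3}
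\end{table}

The ocean gives about twice the rate of land. This reverses the ordering of F04
and agrees with that found at these energies by Bottai \& Giurgola (2003),
Palomares-Ruiz et al.\ (2006) and Alvarez-Mu\~niz et al.\ (2018). Of the factor
of six between the two land rates, the transport approximation explains $1.6$.
The rest must lie in the inputs or in the numerical evaluation, which we could
not reconstruct.

\section{Conclusions}

We have replaced the single-interaction estimate of the effective mass for
$\tau$ air-showers by an exact solution of the coupled transport equations.
Equations (\ref{solT})--(\ref{solN}) give every depth moment with regeneration
to all orders, stochastic losses, decay and $\tau$ weak interactions. For power
laws the effective mass is the explicit Eq.~(\ref{mass}), and
Eq.~(\ref{laguerre}) extends the result to a layered Earth and to any angular
acceptance. Equations (\ref{linear}) and (\ref{ceiling}) hold for all neutrino
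mean free paths at once, which a finite set of simulations could not establish.

The limits of the result are as follows. The explicit solution neglects the slow
energy dependence of the fractional energy transfers and any change of $\tau$
polarization. The layered result neglects differences in chemical composition.
Its two bounds separate as $z$ grows: over land they differ by about $6\%$ at
$10^{18}$ eV, and near $10^{17}$ eV they are too far apart for precise work.
Monte-Carlo codes are still needed for these effects and for topography. When
they are run on a uniform sphere with the inputs of \S 4, Eq.~(\ref{mass})
offers them an exact test.

\section{Appendix}

We first bound the fluxes. Let $f_\sigma=(E/E_*)^{-\sigma}$, $z_*=z(E_*)$ and
$\beta_*=\beta(E_*)$. Since $\beta$ is non-decreasing, $z(E')\le z(E)E/E'$ for
$E'\ge E$. Any positive kernel $a$ therefore satisfies
$a[zf_q]\le a(q+1)\,zf_q$. It follows that
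\begin{equation}
(\Phi+{\cal Q})f_q\ge\varphi f_q,\qquad
\varphi=\Phi(q)-\zeta_*-z_*\max\{0,\ \kappa_2r(q+1)-\kappa_1\}.
\label{phi}
\end{equation}
For $\kappa_1=1$ the last term vanishes, and $\varphi>0$ by (iii). Define
$\bar J=2f_q/\varphi$ and $\bar U=(1-n)^{-1}(f_q+{\cal G}\bar J)$. Then
$f_q\le\bar U\le\chi f_q$, where $\chi$ and the attenuation rate $p$ are
\begin{equation}
\chi=\frac{1+2[z_*d(q+1)+\zeta_*]/\varphi}{1-n(q)},\qquad
p=\min\left\{\frac1{\chi\Lambda_*},\ \frac{\varphi\beta_*}2\right\}.
\label{p}
\end{equation}
Insert $(N,T)=e^{-pX}(\Lambda\bar U,\bar J/\beta)$ in Eq.~(\ref{transport}).
Apart from the factor $e^{-pX}$, the left sides exceed the right sides by
\[
f_q-p\Lambda\bar U\ge0,\qquad
(\Phi+{\cal Q})\bar J-hf_q-p\bar J/\beta\ge[2-h(q)-1]f_q\ge0 .
\]
This pair thus solves the transport equations with additional non-negative
sources. Multiplied by $C$, it exceeds the incoming fluxes at $X=0$, by (ii).
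Because the sum over histories is positive, it exceeds the physical fluxes at
every depth:
\begin{equation}
U\le C\chi f_q\,e^{-pX},\qquad J\le\frac{2C}{\varphi}\,f_q\,e^{-pX}.
\label{apriori}
\end{equation}
All the $U_j$ and $J_j$ are therefore bounded by multiples of $f_q$. In the
power-law case we may take $E_*=E$ and $q=s-\alpha$. The fraction of $T_1$
omitted in the opaque limit is then at most
$2(1+pD)e^{-pD}/[\varphi A\,(p\Lambda)^2]$. At $10^{18}$ eV the benchmark has
$\varphi=0.68$, $p\Lambda=0.68$ and $pD=20.2$, so this is below $10^{-6}$.

Next we prove the convergence of Eq.~(\ref{solT}). Let $|{\cal Q}|$ be
${\cal Q}$ with all its terms taken with a positive sign. Since $r(\sigma)\le1$
and $n'(\sigma)+h(\sigma)c'(\sigma)\le1$,
\[
|{\cal Q}|f_\sigma\le2z_*f_{\sigma+1}+2\zeta_*f_\sigma .
\]
Group the terms of the series by the number $k$ of factors $z$. Between two such
factors, the factors $\zeta$ form a geometric series, which replaces $1/\Phi$ by
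$1/(\Phi-2\zeta_*)$. For a source bounded by $f_q$, the terms of order $k$
therefore sum in absolute value to at most
\begin{equation}
f_q\,\frac{(2z_*)^k}{\prod_{l=0}^k[\Phi(q+l)-2\zeta_*]} .
\label{remainder}
\end{equation}
Now $\Phi(q+l)-2\zeta_*\ge bl$ for $l\ge1$, so these bounds fall at least as fast
as $(2z_*/b)^k/k!$. The series converges absolutely, and the tail of
Eq.~(\ref{remainder}) bounds its remainder. The same estimate shows that
$(V|{\cal Q}|)^mf_q\to0$. The physical moment satisfies Eq.~(\ref{single}), so
it differs from the sum of the first $m$ terms by $(-V{\cal Q})^mJ_j$. By
Eq.~(\ref{apriori}) this difference tends to zero.

For the layered Earth, let the density rise by $\Delta\rho_i\ge0$ at the radius
$R_i$, and put $\mu_i^2=1-R_i^2/R_\oplus^2$. Then
\[
X(\mu)=2R_\oplus\Big[\rho_s\mu+\sum_{\mu_i<\mu}\Delta\rho_i
\sqrt{\mu^2-\mu_i^2}\Big].
\]
Each square root has derivative at least 1. Hence
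\begin{equation}
X\ge D\mu,\qquad \frac{dX}{d\mu}\ge2R_\oplus\rho_{in}\ge D,\qquad
\mu\,d\mu\le\frac{X\,dX}{D^2}.
\label{geom}
\end{equation}
The shells of F04 have outer radii 6371, 6368, 6346, 5700, 3480 and 1221 km.
Their densities are $\rho_s=1.02$ or $2.65$, followed by 2.76, 3.63, 5.05, 11.28
and 12.99 g cm$^{-3}$.

To prove Eq.~(\ref{laguerre}), set $x=X/a$ and $g(x)=e^xT^\pm(E,ax)$. By
Eq.~(\ref{apriori}) and $2pa>1$, $g$ is square integrable with the weight
$xe^{-x}$. The polynomials
\[
L_m^{(1)}(x)=\sum_{j=0}^m(-1)^j\binom{m+1}{j+1}\frac{x^j}{j!}
\]
form a complete orthogonal system for this weight, with squared norm $m+1$
(Szeg\H{o} 1939, Ch.~V). The coefficient of $L_m^{(1)}$ in $g$ is
$(m+1)^{-1}\int xT^\pm L_m^{(1)}dx$, which equals $t_m^\pm$. Let $g_m$ be the
partial sum through order $m$. By Eq.~(\ref{geom}) and the Cauchy--Schwarz
inequality, the error in ${\cal R}^\pm/2\pi$ is at most
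\[
\frac{a^2}{D^2}\int_0^\infty xe^{-x}|g-g_m|\,dx\le
\frac{a^2}{D^2}\Big[\sum_{l>m}(l+1)(t_l^\pm)^2\Big]^{1/2},
\]
and this tends to zero.

We close with two checks of Eq.~(\ref{S}). For continuous loss and no
regeneration it becomes
\[
S(\sigma,z)=\sum_{k\ge0}\frac{(-z)^k}{\sigma(\sigma+\delta)\cdots(\sigma+k\delta)}
=\int_0^\infty d\eta\;e^{-\sigma\eta}
\exp\left[-\frac z\delta\left(1-e^{-\delta\eta}\right)\right].
\]
The last factor is the familiar probability that a $\tau$ survives while slowing
down from $Ee^\eta$ to $E$.

The second check includes regeneration. Take continuous loss, $h=1$, and a decay
spectrum $\lambda v^{\lambda-1}$, so that
$r(\sigma)=\lambda/(\sigma+\lambda)$. Every lepton injected above $E$ crosses
$E$ exactly once, either by slowing down or in a decay. Hence
\[
\frac{F(E)}s=J_0(E)+\int_E^\infty z(E')J_0(E')
\left(\frac E{E'}\right)^{\lambda}d\ln E' .
\]
Matching powers of $z$ gives $S_0(s)=1/s$ and
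$S_k(s)=-S_{k-1}(s)/(s_k+\lambda)$, in agreement with Eq.~(\ref{S}).

For the benchmark of \S 4, $n(\sigma)=0.2946\,Y(\sigma)$ and
$c(\sigma)=0.7054\,Y(\sigma)$, where $Y(0)=1$ and
\[
Y(\sigma)\propto\frac{\Gamma(\sigma+1)}{\Gamma(\sigma+1+\alpha)}
+\frac{\Gamma(\sigma+3)}{\Gamma(\sigma+3+\alpha)} .
\]
The following values reproduce the first three coefficients of $A(z)$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\sigma$ & 1 & 1.363 & 2.2 & 2.563 & 3.4 & 3.763\\
\hline
$1-n$  & 0.7660 & 0.7783 & 0.7991 & 0.8060 & 0.8190 & 0.8237\\
$h$    & 0.7315 & 0.6820 & 0.6019 & 0.5761 & 0.5290 & 0.5123\\
$d$    & 0.4000 & 0.3156 & 0.2016 & 0.1711 & 0.1229 & 0.1082\\
$\Phi$ & 1.0000 & 1.2871 & 1.8617 & 2.0832 & 2.5491 & 2.7357\\
\hline
\end{tabular}
\end{center}

\end{document}
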